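\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\OB}{OB}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Stein fillings of surface singularities]{Stein fillings characterize rational and minimally elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 32S25, 53D35, 57K33}
\keywords{Milnor fiber, minimally elliptic singularity, Stein filling}

\begin{abstract}
We prove that the Stein fillings of a rational homology sphere link of a normal surface singularity have bounded Betti numbers if and only if the singularity is rational or minimally elliptic. The proof combines deformations of the minimal resolution with an explicit Weinstein cobordism between genus one open books. For singularities with such links, it follows that:

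-- If every Stein filling is a Milnor fiber or the minimal resolution, then the singularity is rational or minimally elliptic.

-- A Gorenstein singularity has arbitrarily large Stein fillings exactly when its geometric genus is at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine which normal surface singularities with rational homology sphere links have Stein fillings of arbitrarily large second Betti number. The answer is that all of them do, except for the rational singularities of Artin and the minimally elliptic singularities of Laufer. A singularity has only finitely many Milnor fibers. So a correspondence between Milnor fibers and Stein fillings of such links can hold only inside these two classes.

\subsection{Milnor fibers and Stein fillings}

Let $(X,0)$ be a normal complex surface singularity, and let $L$ be its link with the Milnor fillable contact structure. The Milnor fiber of any smoothing of $X$ is a Stein filling of $L$, and so is a small deformation of the minimal resolution.

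Sometimes there is no other minimal symplectic filling, up to diffeomorphism. This is due to Ohta--Ono~\cite{OO03,OO05} for ADE and simple elliptic singularities, to Lisca~\cite{Lisca} and N\'emethi--Popescu-Pampu~\cite{NPP} for cyclic quotient singularities, and to Park--Park--Shin--Urz\'ua~\cite{PPSU} for all quotient singularities. The last paper ends by asking which singularities have this property.

Several kinds of failure are known. Ohta--Ono~\cite{OO08} and Kasuya--Oba~\cite{KO} construct infinitely many non-exact fillings of certain links. Stein fillings that are not Milnor fibers appear in Akhmedov--Ozbagci~\cite{AO}, Plamenevskaya--Starkston~\cite{PS} and Baykur--N\'emethi--Plamenevskaya~\cite{BNP}.

\subsection{Classification of bounded links}

The coarsest comparison between the two kinds of objects concerns their size. We call a contact $3$-manifold \emph{unbounded} if it has Stein fillings of arbitrarily large Euler characteristic, and \emph{bounded} otherwise. Stipsicz conjectured that every contact $3$-manifold is bounded, and Baykur--Van Horn-Morris~\cite{BV} disproved this. Further unbounded examples, including some singularity links, come from long positive factorizations on surfaces of genus at least two; see Dalyan--Korkmaz--Pamuk~\cite{DKP} and Baykur--Monden--Van Horn-Morris~\cite{BMV}. We give a complete classification for rational homology sphere links.

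\begin{maintheorem}[Theorem~\ref{theorem:classification}]
Let $(X,0)$ be a normal surface singularity whose link $L$ is a rational homology sphere. Then $L$ is bounded if and only if $X$ is rational or minimally elliptic.
\end{maintheorem}

The singularity need not be Gorenstein, weighted homogeneous or smoothable. The ``if'' part follows from known results of Stipsicz~\cite{Stipsicz}, Ozsv\'ath--Szab\'o~\cite{OS}, N\'emethi~\cite{Nemethi} and Lin~\cite{Lin}. Our contribution is the converse, which is proved in two steps.

\subsection{From singularities to cuspidal curves}

For $n\ge1$ and $d\ge2$, consider a rational curve with one ordinary cusp and self-intersection $-n$, met transversally at one point by a smooth rational $(-d)$-curve. Let $L_{n,d}$ be the link of this configuration. For example, $L_{1,2}$ is the Brieskorn sphere $\Sigma(2,3,13)$.

Suppose that $X$ is neither rational nor minimally elliptic. We deform its minimal resolution until it contains either this configuration or a nodal curve of arithmetic genus at least two. The nodal case is settled by \cite{BMV}. The difficulty is that the elliptic cycle of $X$ may be non-reduced. We overcome it by a dimension count, based on a bound for the multiplicities; see Lemma~\ref{lemma:multiplicities}. This step is in the spirit of Laufer~\cite{Laufer81} and Karras~\cite{Karras}, who lift cycles to smooth curves. Here the lifted curve has to keep a cusp.

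\subsection{From cuspidal curves to large fillings}

The second step is the following.

\begin{maintheorem}[Theorem~\ref{theorem:Lnd}]
The link $L_{n,d}$ is unbounded for all $n\ge1$ and $d\ge2$.
\end{maintheorem}

The natural open book of $L_{n,d}$ has genus one, and in genus one the positive factorizations of a mapping class have bounded length \cite[Theorem~C]{BMV}. So the large fillings cannot be seen on that page. We use instead two one-holed tori in the same contact manifold. The braid relation on one and the chain relation on the other produce a non-trivial Weinstein cobordism from a contact manifold to itself, which can be iterated.

The idea of absorbing a chain relation by making its boundary curves parallel to interior curves comes from Baykur--Korkmaz--Monden~\cite{BKM} and from \cite{DKP}. The particular form used here was suggested by the description of $\Sigma(2,3,13)$ in Akbulut--Kirby~\cite{AK}.

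\subsection*{Organization}

Section~\ref{section:generalities} collects facts on ribbons and open books. In Section~\ref{section:torus} we introduce a family of Legendrian knots in torus bundles, and in Section~\ref{section:large} we use it to prove Main Theorem~2. Section~\ref{section:deformations} treats deformations of resolutions. Main Theorem~1 is proved in Section~\ref{section:classification}, and its consequences for Milnor fibers are given in Section~\ref{section:applications}.

\section{Generalities on Stein fillings}
\label{section:generalities}

Contact $3$-manifolds are closed and connected. We write $Y\preceq Y'$ if there is a Weinstein cobordism from $Y$ to $Y'$. Weinstein fillings can be made Stein \cite{CE}, so \emph{if $Y$ is unbounded and $Y\preceq Y'$, then $Y'$ is unbounded}.

Let $\Sigma_g^n$ be the surface of genus $g$ with $n$ boundary components. We denote by $t_c$ the right-handed Dehn twist along $c$, and by $\partial$ the product of the twists along all boundary components. Products are read from left to right. The contact manifold of an open book is denoted by $\OB(\Sigma,\varphi)$.

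\subsection{Ribbons}

A \emph{ribbon} in $Y$ is a compact surface $R$ with a neighborhood $R\times I$ on which the contact structure is $\ker(dz+\beta)$, where $\beta$ is a Liouville form on $R$. We call $z$ the \emph{height}. Every Legendrian graph is the spine of an arbitrarily thin ribbon.

Let $\varphi$ be a product of twists $t_c^{\pm1}$ along homologically essential curves of $R$. Realize these curves as Legendrian knots at increasing heights, and perform contact $(\mp1)$-surgeries on them. We denote the result by $Y(R,\varphi)$ and say that $R$ is \emph{reglued} by $\varphi$. Up to a contactomorphism that is the identity outside $R\times I$, it depends only on the mapping class $\varphi$; see Avdek~\cite{Avdek13,Avdek21}. If $R$ is a page of $Y=\OB(R,\psi)$, then $Y(R,\varphi)=\OB(R,\psi\varphi)$.

\begin{lemma}\label{lemma:smooth}
Let $P\subset Y$ be a ribbon that is a one-holed torus. Suppose that a Legendrian link in $P\times I$, with its contact framing, is smoothly isotopic in $P\times I$ to non-contractible curves $c_1,\dots,c_r\subset P$ placed at increasing heights with the surface framing. Then Legendrian surgery on the link gives $Y(P,t_{c_1}\dotsm t_{c_r})$, by a contactomorphism that is the identity outside $P\times I$.
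\end{lemma}

\begin{proof}
By the chain relation, $t_{c_1}\dotsm t_{c_r}$ is a product of positive twists along non-separating curves. So both manifolds arise from Legendrian surgeries in $P\times I$, and the two surgeries give the same product sutured handlebody. Both contact structures on it are tight, because $P\times I$ embeds in the Stein fillable manifold $\OB(P,\mathrm{id})$ and Legendrian surgery preserves Stein fillability. A product sutured handlebody has a unique tight contact structure relative to its boundary, by Torisu~\cite{Torisu}.
\end{proof}

\begin{definition}
Let $\Lambda\subset Y$ be an oriented Legendrian knot and let $j\ge0$. Take an annular ribbon of $\Lambda$, and its boundary component that is oriented like $\Lambda$. Attach $j$ Weinstein $1$-handles along this component, extending the ribbon to a planar surface in which it is replaced by $j+1$ circles. Then perform Legendrian surgery on the curves $e_0,\dots,e_j$ parallel to these circles. We denote the result by $Y\{\Lambda,j\}$.
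\end{definition}

This depends only on $j$ and on the oriented Legendrian isotopy class of $\Lambda$. If $\Lambda$ is a boundary-parallel curve on a page, the operation divides that boundary component into $j+1$ components and multiplies the monodromy by $t_{e_0}\dotsm t_{e_j}$.

\begin{lemma}\label{lemma:daisy}
Let $R\subset Y$ be a ribbon that is a pair of pants, with boundary-parallel curves $\Lambda,u,u'$, and orient $\Lambda$ as the boundary. Then
\[
Y(R,\,t_\Lambda t_u^{-j}t_{u'}^{-1})\preceq Y\{\Lambda,j\}.
\]
\end{lemma}

\begin{proof}
On the extended ribbon, the daisy relation of Endo--Mark--Van Horn-Morris~\cite{EMV} gives
\begin{equation}\label{equation:daisy}
t_{e_0}\dotsm t_{e_j}=t_\Lambda\, t_u^{-j}\,t_{u'}^{-1}\,t_{y_0}\dotsm t_{y_j},
\end{equation}
where $y_i$ encloses $u$ and $e_i$. The cobordism consists of the $1$-handles and of $2$-handles along the curves $y_i$.
\end{proof}

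\subsection{Links of curves}

Let $C$ be a connected reduced compact curve with negative definite intersection matrix in a complex surface. Let $L(C)$ be the contact link of the singularity obtained by contracting $C$. By Caubel--N\'emethi--Popescu-Pampu~\cite{CNP}, it depends only on the topological type, and it is supported by the Milnor open book of any function with an isolated singularity.

\begin{proposition}[cf.~Baykur--Monden--Van Horn-Morris~\cite{BMV}]\label{proposition:nodal}
If $C$ is irreducible of arithmetic genus $g\ge2$ and its only singularity is one node, then $L(C)$ is unbounded.
\end{proposition}

\begin{proof}
Let $n=-C^2$. Take a genus $g$ fibration over a disk whose only singular fiber is irreducible with one node. Blow up $n$ smooth points of this fiber and contract its proper transform. The projection to the disk shows that $L(C)=\OB(\Sigma_g^n,\partial\,t_a)$ with $a$ non-separating. By \cite[Theorem~B(3)]{BMV}, for all $g\ge2$ and $n\ge1$ this monodromy has arbitrarily long positive factorizations along non-separating curves.
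\end{proof}

In the same way, take an elliptic fibration over a disk whose only singular fiber is cuspidal. Blow up $n$ smooth points of this fiber, and then $d-1$ general points of the first exceptional curve. This gives
\begin{equation}\label{equation:Lnd}
L_{n,d}=\OB(\Sigma_1^{n+d-2},\ \partial\,t_e\,t_b\,t_a).
\end{equation}
Here $a$ and $b$ meet once, and $e$ is a curve disjoint from them that encloses $d-1$ boundary components.

\section{Legendrian knots in torus bundles}
\label{section:torus}

\subsection{Open books on torus bundles}

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We regard $\mathbb T^2\times\mathbb R$ as a cover of the space of tangent directions of $\mathbb T^2$, with the contact structure $\cos\theta\,dy-\sin\theta\,dx=0$. Linear automorphisms of $\mathbb T^2$ lift to contactomorphisms.

Given integers $k_1,\dots,k_r$, extended periodically, choose $u_i\in\mathbb Z^2$ with
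\[
\det(u_i,u_{i+1})=1,\qquad u_{i-1}+u_{i+1}=k_iu_i .
\]
Let $\theta_i$ be the angle of $u_i$, with $0<\theta_{i+1}-\theta_i<\pi$, and define $A\in SL(2,\mathbb Z)$ by $Au_i=u_{i+r}$. Let $N(k_1,\dots,k_r)$ be $\mathbb T^2\times[\theta_0,\theta_r]$ with its ends glued by $A$. It is tight, since its universal cover lies in the standard $\mathbb R^3$. It contains the Legendrian circles
\[
b=\{0\}\times[\theta_0,\theta_r],\qquad \ell_i=\mathbb Ru_i\times\{\theta_i\}.
\]

\begin{lemma}[cf.~Van Horn-Morris~\cite{VHM}]\label{lemma:page}
The ribbon $\Sigma_1^r$ of $b\cup\ell_1\cup\dots\cup\ell_r$ is a page of an open book supporting $N(k_1,\dots,k_r)$, with monodromy $\partial\prod_i t_{\ell_i}^{k_i-2}$.
\end{lemma}

\begin{proof}
On the block $\mathbb T^2\times[\theta_i,\theta_{i+1}]$ choose coordinates with $u_i=(1,0)$ and $u_{i+1}=(1,1)$, and let $p=\tan\theta$. The Reeb flow of $dy-p\,dx$ is the free circle action in the direction $v_i=u_{i+1}-u_i$. The ribbon is a section of this circle bundle over an annulus minus a disk. The curves $\ell_i$ and $\ell_{i+1}$ differ by one fiber. So the translates of the ribbon extend to the pages of an open book on the block, with one fiber as binding. As for any Boothby--Wang form, the binding contributes one right-handed boundary twist.

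The pages of adjacent blocks match along the translates of $\ell_i$. There the circle actions differ by $v_i-v_{i-1}=(k_i-2)u_i$, which contributes $t_{\ell_i}^{k_i-2}$. Thus the ribbon is a fiber surface with the stated monodromy. Its complement is a tight product, so the open book supports the contact structure \cite{Torisu}.
\end{proof}

For $m\ge0$ put $N_m=N(2-m)$, with $u_0=(1,0)$, $u_1=(1,1)$ and $p=\tan\theta$. Near $p=0$ the gluing map is
\begin{equation}\label{equation:gluing}
A(x,y,p)=\Bigl(x-my,\ x+(1-m)y,\ 1+\frac{p}{1-mp}\Bigr).
\end{equation}
For $c\in\mathbb R/\mathbb Z$ we have the Legendrian circle
\[
a_c=\{p=0,\ y=c\}=\{p=1,\ y=x+c\}.
\]
Let $a=a_0$. Let $P$ be a ribbon of $a\cup b$, with boundary-parallel curve $\delta$. We choose $P\times I$ so that $a_c$ has height $c$ for small $c$. By Lemma~\ref{lemma:page},
\[
N_m=\OB(P,\,t_\delta t_a^{-m}).
\]

\subsection{The knots $\Lambda(s,q,h)$}

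Let $\rho>0$ be negligible in comparison with all other constants below, and define $\rho'$ by $(1-2\rho)(1+2\rho')=1$. The rectangle
\[
[s+\rho,\ s+1-\rho]\times[q-\rho',\ q+1+\rho']
\]
in the $(x,p)$-plane has area one. So its boundary, oriented clockwise, lifts to a closed Legendrian curve in $\mathbb T^2\times\mathbb R$. Let $\Lambda(s,q,h)$ be the image in $N_m$ of the lift that has $y=h$ on the left side. We round its corners without further mention. Up to $O(\rho)$ and modulo $1$, its four sides are
\begin{equation}\label{equation:sides}
\begin{aligned}
&\text{left: } y=h, &\qquad&\text{bottom: } y=h+q(x-s),\\
&\text{right: } y=h+q, &&\text{top: } y-x=h-s+q(x-s).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:standard}
Let $s\ne0$ and $h$ be small. Then $\Lambda(s,0,h)$ is a boundary-parallel curve on a ribbon $R$ that is a pair of pants, whose other boundary-parallel curves are $a_h$ and $a_{h-s}$. As a framed knot it is smoothly isotopic to $\delta$ in $P\times I$. If $h$ and $h-s$ have the same sign, the isotopy can be chosen disjoint from $b$.
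\end{lemma}

\begin{proof}
Let $R$ be the ribbon of the Legendrian graph
\[
a_h\ \cup\ \{x=s,\ y=h,\ 0\le p\le1\}\ \cup\ a_{h-s}.
\]
By \eqref{equation:sides}, $\Lambda(s,0,h)$ is the Legendrian realization of its third boundary curve. The projection $R\to P$ is an immersion that makes the annuli around $a_h$ and $a_{h-s}$ overlap. These annuli have different heights. Keeping the heights fixed, push the first into $p>0$ and the second into $p<1$. Now $R$ is a graph over $P$ cut along $a$, and its third boundary curve lies over $\delta$. If $h$ and $h-s$ have the same sign, then $R$ stays on one side of the level of $b$.
\end{proof}

The knot $\Lambda(s,q,h)$ with $0\le q\le 2s^2$ differs from $\Lambda(s,0,h)$ by $O(s^2)$, while its overlapping strands are about $|s|$ apart. So the two knots are Legendrian isotopic by a small isotopy.

\begin{lemma}\label{lemma:slide}
Let $m\ge1$. Then $N_m$ has a supporting open book
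\[
(\Sigma_1^{m+1},\ \partial\,t_{\ell}\,t_{\ell'}^{-1})
\]
with the following properties. The curve $b$ lies on the page and meets each of the disjoint curves $\ell,\ell'$ once. For small $\epsilon>0$, the knot $\Lambda(\epsilon,0,2\epsilon)$ is Legendrian isotopic in $N_m-b$ to a boundary-parallel curve of the page, oriented as the boundary.
\end{lemma}

\begin{proof}
Put $w_i=Au_1+iu_1$, so that $w_m=(1,2)$. The vectors $u_1,w_m,\dots,w_1$ and their translates by $A$ satisfy
\[
A^{-1}w_1+w_m=3u_1,\qquad u_1+w_{m-1}=w_m,\qquad w_{i+1}+w_{i-1}=2w_i .
\]
Hence $N_m=N(3,1,2,\dots,2)$, with $m+1$ entries and the same curve $b$. Lemma~\ref{lemma:page} gives the open book, where $\ell$ and $\ell'$ belong to $u_1$ and $w_m$. By \eqref{equation:sides}, $\Lambda(0,1,0)$ is the boundary-parallel curve between $\ell$ and $\ell'$.

It remains to move $\Lambda(\epsilon,0,2\epsilon)$ to $\Lambda(0,1,0)$. First increase $q$ to $\epsilon^2$, which is too small a change to meet $b$. Since $m\ge1$, the map \eqref{equation:gluing} moves a slope $p>0$ beyond $p+1+p^2$. So for $q\ge\epsilon^2$ the range of directions $[q-\rho',q+1+\rho']$ is disjoint from its translates by $A$. Therefore $\Lambda(s,q,h)$ is embedded for all $s,h$ and all $q\in[\epsilon^2,1]$.

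Such a knot meets $b$ only if its projection to $\mathbb T^2$ contains the origin. This projection is an embedded essential circle, so its complement is connected. Thus we can translate the knot to a position with $s=0$ without meeting $b$. When $s=0$ the projection misses $\{x=0\}$, so we can then change $(q,h)$ to $(1,0)$.
\end{proof}

\section{Large Stein fillings from genus one open books}
\label{section:large}

For $\tau\in\mathbb Z$ let
\[
Y_\tau=\OB(\Sigma_1^1,\ t_\delta^2\,t_b\,t_a^{\tau}).
\]
Clearly $Y_\tau\preceq Y_{\tau+1}$. The main point of this section is that there is also a cobordism in the opposite direction.

\begin{proposition}\label{proposition:loop}
For every $\tau$, the manifold $Y_\tau$ is obtained from $Y_{\tau+1}$ by Legendrian surgery on a link with ten components.
\end{proposition}

\begin{proof}
We work in $N_0=\OB(P,t_\delta)$. It is a circle bundle over the $(x,p)$-torus, with contact form $dy-p\,dx$ and Reeb field $\partial_y$. We take $P$ transverse to $\partial_y$ and measure heights by the Reeb flow. Let $P_c$ and $b_c$ be the translates of $P$ and $b$ to height $c\in\mathbb R/\mathbb Z$. By \eqref{equation:sides}, two points of $\Lambda(s,q,h)$ in the same fiber differ in $y$ by $\pm s+O(\rho)$. So this knot is embedded when $s$ stays away from $\mathbb Z$.

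Fix a small $\epsilon>0$ and let $\Lambda=\Lambda(\epsilon,\epsilon^2,0)$. It has two strands over $\{x=0\}$, at heights $\eta$ and $\eta-\epsilon$ up to $O(\rho)$, where $\eta\approx\epsilon^2(1-\epsilon)$ denotes the exact height of the upper one. So $\Lambda$ meets $b_\eta$ in exactly one point. A thin ribbon $Q$ of the Legendrian graph $\Gamma=\Lambda\cup b_\eta$ is a one-holed torus. By the braid relation there is a curve $\gamma\subset Q$ with
\begin{equation}\label{equation:braid}
\varphi:=t_b\,t_\Lambda=t_\Lambda\,t_\gamma=t_\gamma\,t_b .
\end{equation}
Let $V_\tau$ be obtained from $N_0$ by regluing $Q$ by $\varphi$ and regluing $P_{1/4}$ by $t_a^\tau$. The latter operation is supported near $a_{1/4}$.

\medskip
\textit{Step 1. $V_\tau=Y_\tau$.}
\medskip

By the first expression in \eqref{equation:braid}, regluing $Q$ is Legendrian surgery on $\Lambda\cup b_c$, where $c$ is slightly smaller than $\eta$. Consider the isotopy
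\[
\Lambda(s,\epsilon^2,s-\epsilon),\qquad \epsilon\le s\le1-\epsilon .
\]
Its two strands over $\{x=0\}$ have heights
\[
s-\epsilon+\epsilon^2(1-s)\qquad\text{and}\qquad-\epsilon+\epsilon^2(1-s).
\]
The first increases from $\eta$ and stays below $1$, and the second stays near $-\epsilon$. So the isotopy avoids $b_c$. It meets the torus $\{p=1\}$ only where $y-x=-\epsilon+O(\epsilon^2)$, so it also avoids a neighborhood of $a_{1/4}$.

The isotopy ends at $\Lambda(-\epsilon,\epsilon^2,-2\epsilon)$, whose strands both lie below $b_0$ and $b_c$. By Lemmas~\ref{lemma:standard} and~\ref{lemma:smooth}, the surgery is now the regluing of $P$ by $t_\delta t_b$. Hence $V_\tau=\OB(P,t_\delta\cdot t_\delta t_b\cdot t_a^\tau)=Y_\tau$.

\medskip
\textit{Step 2. Separating $\Lambda$ from $\gamma$.}
\medskip

By the second expression in \eqref{equation:braid}, regluing $Q$ is also Legendrian surgery on $\gamma$ and on a small downward translate $\Lambda^-$ of $\Lambda$. We move $\Lambda^-$ to height $-1/2$ in the complement of $\Gamma$, and hence of $\gamma$.

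First lower it to $\Lambda(\epsilon,\epsilon^2,-\epsilon/2)$. It does not meet $\Gamma$ on the way, because overlapping strands of $\Lambda$ are about $\epsilon$ apart. Next increase $q$ to $2\epsilon^2$. This changes heights only by $O(\epsilon^2)$, so again it does not meet $\Gamma$.

Now compare the curves in $\mathbb T^2\times\mathbb R$, where we identify $\Lambda$ and $\Lambda^-$ with their defining lifts. Up to $O(\rho)$, the curve $\Lambda^-$ has $2\epsilon^2\le p\le1+2\epsilon^2$, while $A^{-1}\Lambda$ has $p\le\epsilon^2$. So $\Lambda^-$ can share fibers only with $\Lambda$, $A\Lambda$ and $b_\eta$. By \eqref{equation:sides}, each of these lies above $\Lambda^-$ in any shared fiber, by $\epsilon/2$ or $3\epsilon/2$ up to $O(\epsilon^2)$. Therefore we can lower $\Lambda^-$ to $\Lambda(\epsilon,2\epsilon^2,-1/2)$ without meeting $\Gamma$. The whole isotopy stays away from $a_{1/4}$.

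\medskip
\textit{Step 3. Applying the chain relation.}
\medskip

The product region between $P_{1/8}$ and $P_{7/8}$ is disjoint from $\gamma$. By Step~2 and Lemmas~\ref{lemma:standard} and~\ref{lemma:smooth}, $V_\tau$ is obtained from $N_0$ by surgery on $\gamma$ and by regluing this region by $t_a^\tau t_\delta$. Since $t_\delta=(t_bt_a)^6$ is central,
\[
t_a^\tau t_\delta=t_b\,t_a^{\tau+1}\,w,\qquad w=t_a^{-\tau}(t_bt_a)^5t_a^{\tau}.
\]
Here $w$ is a product of ten positive twists along non-separating curves.

Omit these ten surgeries. What remains is the surgery on $\gamma$, a surgery on a translate of $b$ at a height below $1/4$, and the regluing of $P_{1/4}$ by $t_a^{\tau+1}$. Lower the translate of $b$ until it is just above $b_\eta$. It does not meet $\Gamma$ on the way. By the third expression in \eqref{equation:braid}, the remaining manifold is $V_{\tau+1}$. The assertion follows from Step~1.
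\end{proof}

\begin{corollary}\label{corollary:Ytau}
Every $Y_\tau$ is unbounded.
\end{corollary}

\begin{proof}
For $k\gg0$ the monodromy of $Y_{\tau+k}$ is a product of positive twists along non-separating curves. So $Y_{\tau+k}$ has a Stein filling of positive Euler characteristic. By Proposition~\ref{proposition:loop}, attaching $10k$ Weinstein $2$-handles turns it into a filling of $Y_\tau$.
\end{proof}

\begin{theorem}\label{theorem:Lnd}
The link $L_{n,d}$ is unbounded for all $n\ge1$ and $d\ge2$.
\end{theorem}

\begin{proof}
Let $j=d-2$. By Corollary~\ref{corollary:Ytau} it suffices to find $\tau$ with $Y_\tau\preceq L_{n,d}$.

\medskip
\textit{Case~1. $n=1$.}
\medskip

The curve $e$ in \eqref{equation:Lnd} bounds a one-holed torus containing $a$ and $b$. Apply \eqref{equation:daisy} to the page cut along $a$, with $u=u'=a$. The monodromy becomes $t_e^2\,t_b\,t_a^{-j}\,t_{y_0}\dotsm t_{y_j}$. Hence $Y_{-j}\preceq L_{1,d}$.

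\medskip
\textit{Case~2. $n\ge2$.}
\medskip

Let $m=n-1$, let $N'$ be the Legendrian surgery of $N_m$ on $b$, and let $\Lambda=\Lambda(\epsilon,0,2\epsilon)$. For the ribbon $R$ of Lemma~\ref{lemma:standard}, Lemma~\ref{lemma:daisy} gives
\[
N'\bigl(R,\ t_{a_\epsilon}^{-1}\,t_\Lambda\,t_{a_{2\epsilon}}^{-j}\bigr)\preceq N'\{\Lambda,j\}.
\]
On the left, the copy of $a_\epsilon$ is just below $R$ and the copies of $a_{2\epsilon}$ are just above it. Inside $P\times I$, push $b$ and the copy of $a_\epsilon$ down, and push the copies of $a_{2\epsilon}$ up. None of these moves meets $\Lambda$, which now lies in a product region of its own. By Lemmas~\ref{lemma:standard} and~\ref{lemma:smooth}, the left side is
\[
\OB(P,\ t_\delta t_a^{-m}\cdot t_b\,t_a^{-1}\,t_\delta\,t_a^{-j})=Y_{-m-j-1}.
\]
By Lemma~\ref{lemma:slide}, the right side is $\OB(\Sigma_1^{n+j},\ \partial\,t_e\,t_b\,t_\ell\,t_{\ell'}^{-1})$, where $e$ encloses $j+1$ boundary components. Legendrian surgery on $\ell'$ turns this into \eqref{equation:Lnd}. Hence $Y_{-m-j-1}\preceq L_{n,d}$.
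\end{proof}

\section{Deformations of minimal resolutions}
\label{section:deformations}

Let $(X,0)$ be any normal surface singularity with link $L$. Let $M$ be the minimal resolution of a small representative with strictly pseudoconvex boundary $L$, and let $K$ be its canonical class. For a compact effective divisor $D$ put $\chi(D)=-D\cdot(D+K)/2$ and $p_a(D)=1-\chi(D)$.

\subsection{Nearby surfaces}

By Laufer~\cite{Laufer80}, $M$ has a deformation $\{M_t\}_{t\in B}$ over a smooth base such that the Kodaira--Spencer map $T_tB\to H^1(M_t,\Theta)$ is surjective for all $t$. After shrinking, each $M_t$ has strictly pseudoconvex boundary, which is contactomorphic to $L$ by Gray's theorem. The components of the relative space of compact divisors are proper over $B$. In particular $M_t$ has no $(-1)$-curve, since such a curve would deform over all of $B$ and specialize to a divisor of $M$ on which $K$ is negative.

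So the construction can be repeated with $M_t$ in place of $M$. We call any surface reached in finitely many such steps a \emph{nearby surface}. In what follows $M$ denotes any nearby surface.

Let $C\subset M$ be a reduced compact curve. There is an exact sequence
\[
0\to\Theta(-\log C)\to\Theta\to\mathcal O_C(C)\to\mathcal T^1_C\to0,
\]
and $H^2$ of every coherent sheaf on $M$ vanishes. This has the following standard consequences; cf.~Laufer~\cite{Laufer81}.

\begin{enumerate}
\item The space of pairs $(M_t,C_t)$ is smooth, and it maps submersively to the product of the versal deformation spaces of the singular points of $C$. So we may deform these singular points independently and arbitrarily.
\item Distinct smooth rational curves $E_1,\dots,E_s$ all lift to $M_t$ exactly over a submanifold of $B$ of codimension $\sum h^1(\mathcal O_{E_i}(E_i))=\sum(K\cdot E_i+1)$.
\end{enumerate}

\begin{lemma}[cf.~Bogomolov--de Oliveira~\cite{BdO}]\label{lemma:cobordism}
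If a nearby surface contains a connected reduced compact curve $C$, then $L(C)\preceq L$.
\end{lemma}

\begin{proof}
Consider the smooth family of pairs $(M_t,C_t)$ that are locally trivial along $C$. Its tangent spaces surject onto $H^1(\Theta(-\log C_t))$. Let $D\subset M_t$ be an irreducible compact curve not contained in $C_t$. The map $\Theta(-\log C_t)\to\mathcal O_D(D)$ has cokernel of finite length, so it is surjective on $H^1$. Moreover $H^1(\mathcal O_D(D))\ne0$, because $D^2+1-p_a(D)<0$. So $D$ is obstructed to first order in some direction. There are only countably many families of compact curves. By Sard's theorem, for very general $t$ every compact curve of $M_t$ lies in $C_t$.

Contracting $C_t$ then gives a Stein space with one singular point. Embed it in $\mathbb C^N$ with this point at the origin. Take a regularized maximum of $|z|^2$ and a steep strictly plurisubharmonic function that is constant on the boundary. After a perturbation, this function defines a Stein cobordism from $L(C_t)=L(C)$ to $L$.
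\end{proof}

We call a point of a divisor \emph{degenerate} if it is neither a smooth point nor a node. A degenerate point of a reduced curve can be deformed to an ordinary cusp.

\begin{corollary}\label{corollary:genus-two}
If a nearby surface contains a connected reduced compact curve $C$ with $p_a(C)\ge2$ and a degenerate point, then $L$ is unbounded.
\end{corollary}

\begin{proof}
Deform $C$ so that its only singularity is one cusp. It is then irreducible. Deform the cusp to a node, and apply Proposition~\ref{proposition:nodal} and Lemma~\ref{lemma:cobordism}.
\end{proof}

\subsection{Elliptic cycles}

Following Laufer~\cite{Laufer77}, a compact effective divisor $Z=\sum_{i=1}^s m_iE_i$ is a \emph{minimally elliptic cycle} if $\chi(Z)=0$ and $\chi(D)\ge1$ for all $0<D<Z$. Its support is connected.

\begin{lemma}[cf.~Laufer~\cite{Laufer77}]\label{lemma:minimal}
Let $Z>0$ be minimal among the divisors with $\chi(Z)\le0$. If $Z$ is not reduced, then $\chi(Z)=0$. If $\chi(Z)=0$, then $(K+Z)\cdot E_i=0$ for every component $E_i$ of $Z$.
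\end{lemma}

\begin{proof}
We may assume that $\sum m_i\ge2$, so that $\chi(E_i)=1$. Then
\[
(K+Z)\cdot E_i=\chi(Z-E_i)-1-\chi(Z)\ge-\chi(Z).
\]
Summing with multiplicities gives $-2\chi(Z)\ge-\chi(Z)\sum m_i$. If $\chi(Z)=0$, every term vanishes. If $\chi(Z)<0$, then $\sum m_i=2$, and $Z$ is reduced because $\chi(2E_i)=2-E_i^2>0$.
\end{proof}

\begin{lemma}\label{lemma:multiplicities}
If a minimally elliptic cycle $Z$ with $s$ components is not reduced, then $K\cdot(Z-Z_\red)\le s-5$.
\end{lemma}

\begin{proof}
Since $\chi(Z_\red)\ge1$, the curve $Z_\red$ is a tree of smooth rational curves with normal crossings. Let $O$ be the sum of the $E_i$ with $m_i$ odd, and let $o$ be the number of its connected components. Let $F_1,\dots,F_f$ be the connected components of $Z_\red-O$. We have $O^2=-K\cdot O-2o$ and $F_j^2=-K\cdot F_j-2$. Put $x_j=F_j\cdot(O+F_j)$. As the graph is a tree, $\sum F_j\cdot O=o+f-1$, that is,
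\begin{equation}\label{equation:tree}
o=1+f+\sum x_j+\sum K\cdot F_j .
\end{equation}

Let $J=\{j:x_j>0\}$ and $G=O+2\sum_{j\in J}F_j$. Then $D=(Z-G)/2$ is an integral divisor with $0\le D<Z$. By Lemma~\ref{lemma:minimal},
\[
8\chi(D)=Z^2-G^2=-K\cdot Z+K\cdot O+2o-4\sum_{j\in J}x_j .
\]
Together with \eqref{equation:tree} and $o+f\le s$, this gives
\begin{align*}
K\cdot(Z-Z_\red)&=o+f+1+\sum_jx_j-4\sum_{j\in J}x_j-8\chi(D)\\
&\le s+1-3\sum_{j\in J}x_j-8\chi(D).
\end{align*}
If $D\ne0$, then $\chi(D)\ge1$ and we are done. If $D=0$, then $Z=G$, every $j$ belongs to $J$, and $f\ge1$. In this case $0=\chi(Z)=1+f-\sum x_j$. So $\sum x_j\ge2$, and the inequality follows again.
\end{proof}

\begin{proposition}\label{proposition:reduced}
Let $Z\subset M$ be a non-reduced minimally elliptic cycle. Then $Z$ deforms, in a nearby surface, to a reduced minimally elliptic cycle with a degenerate point. If $T\subset M$ is a smooth rational curve that is not a component of $Z$, we may require that $T$ lifts as well.
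\end{proposition}

\begin{proof}
Let $B'\subset B$ be the submanifold over which $T$ lifts, or $B'=B$ if no $T$ is given. Let $H$ be the germ at $Z$ of the relative Douady space over $B'$. The usual lower bound for its dimension is
\[
\dim H\ge\dim B'+\chi(\mathcal O_Z(Z))=\dim B'-K\cdot Z .
\]
The map $H\to B'$ is injective, because the compact curves of $M_t$ are linearly independent in homology. Let $B_0\subset B'$ be the locus over which all $E_i$ lift. Its codimension is $K\cdot Z_\red+s$. So Lemma~\ref{lemma:multiplicities} gives
\[
\dim H\ge\dim B_0+5 .
\]

Choose a general point of a multiple component of $Z$, with local coordinates $z_1,z_2$. Let $g$ be a local equation of the universal divisor in $H\times\mathbb C^2$. The degenerate points are defined by the four equations
\[
g=g_{z_1}=g_{z_2}=g_{z_1z_1}g_{z_2z_2}-g_{z_1z_2}^2=0,
\]
which hold at the chosen point. So their locus has dimension at least $\dim H-2\ge\dim B_0+3$. Its fibers over $B'$ have dimension at most one. Hence there are points $t\in B'-B_0$ arbitrarily close to $0$ over which $Z$ lifts to a divisor $Z_t$ with a degenerate point.

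For such $t$ small enough, every proper subdivisor of $Z_t$ specializes to a proper subdivisor of $Z$. So $Z_t$ is a minimally elliptic cycle, and the lift of $T$ is not one of its components. Count components with their multiplicities. If $Z_t$ had as many as $Z$, each would specialize to a single $E_i$, and then $t\in B_0$. So $Z_t$ has fewer. Repeating the argument while $Z_t$ is non-reduced, we reach the required curve.
\end{proof}

\section{Classification of bounded links}
\label{section:classification}

Let $M$ now be the minimal resolution, and let $E$ be its reduced exceptional divisor. By Artin~\cite{Artin}, $X$ is rational if and only if its fundamental cycle has $\chi=1$, and otherwise this cycle has $\chi\le0$. By Laufer~\cite{Laufer77}, $X$ is minimally elliptic if and only if its fundamental cycle is a minimally elliptic cycle. Equivalently, $X$ is Gorenstein with $p_g=1$.

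\begin{theorem}\label{theorem:classification}
Let $(X,0)$ be a normal surface singularity whose link $L$ is a rational homology sphere. Then $L$ is bounded if and only if $X$ is rational or minimally elliptic. In all other cases $L$ has Stein fillings with arbitrarily large $b_2^+$.
\end{theorem}

\begin{proof}
Every Stein filling $W$ of $L$ has $b_1(W)=b_3(W)=0$. By Stipsicz~\cite{Stipsicz}, twice the Euler characteristic plus three times the signature is bounded below on the Stein fillings of a fixed contact manifold. Hence $b_2^-(W)\le5b_2^+(W)+c$ for a constant $c$. So $L$ is bounded exactly when $b_2^+$ is bounded on its Stein fillings.

\medskip
\textit{Case~1. $X$ is rational.}
\medskip

Then $L$ is an $L$-space by N\'emethi~\cite[Theorems~6.3, 8.3]{Nemethi}. So every filling has $b_2^+=0$ by Ozsv\'ath--Szab\'o~\cite{OS}.

\medskip
\textit{Case~2. $X$ is minimally elliptic.}
\medskip

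As $X$ is Gorenstein, the $\mathrm{Spin}^c$ structure of the contact structure is self-conjugate. Its reduced Floer homology has rank one, by N\'emethi~\cite[6.5--6.7, 8.3]{Nemethi}. Lin~\cite[Corollary~1]{Lin} proves that a contact rational homology sphere with these two properties is bounded.

\medskip
\textit{Case~3. $X$ is neither rational nor minimally elliptic.}
\medskip

We have $H_1(E;\mathbb Q)=0$. So a connected subcurve of $E$ without degenerate points is a tree of smooth rational curves, and has $p_a=0$. If $p_a(E)\ge2$, then Corollary~\ref{corollary:genus-two} applies to $E$. We therefore assume that $p_a(E)\le1$.

Since $X$ is not rational, there is a minimal divisor $Z>0$ with $\chi(Z)\le0$. If $p_a(E)=1$ we choose $Z\le E$. Connected subcurves of $E$ have $p_a\le1$, so $Z$ is a minimally elliptic cycle by Lemma~\ref{lemma:minimal}.

Suppose that the support of $Z$ is all of $E$. Then $Z\cdot E_i=-K\cdot E_i\le0$ for all $i$, so $Z$ dominates the fundamental cycle. By minimality it equals that cycle, and $X$ is minimally elliptic, contrary to our assumption. Hence some component $T$ of $E$ outside the support of $Z$ has $T\cdot Z\ge1$.

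If $p_a(E)=1$, then $Z$ is reduced and has a degenerate point. If $p_a(E)=0$, then $Z$ is non-reduced and $T$ is smooth and rational, and we apply Proposition~\ref{proposition:reduced}. In either case a nearby surface contains a connected reduced curve, again denoted by $Z+T$, such that $p_a(Z)=1$ and $Z$ has a degenerate point. Its arithmetic genus is
\[
p_a(Z+T)=p_a(T)+T\cdot Z .
\]
If this is at least two, then $L$ is unbounded by Corollary~\ref{corollary:genus-two}.

Otherwise $T$ is a smooth rational curve meeting $Z$ transversally at one smooth point. Deform the pair so that this node is kept, the degenerate point becomes one cusp, and all other singular points are smoothed. Then $Z$ becomes a rational curve with one cusp. By Lemma~\ref{lemma:cobordism}, we have $L_{n,d}\preceq L$ for $n=-Z^2$ and $d=-T^2$. So $L$ is unbounded by Theorem~\ref{theorem:Lnd}.
\end{proof}

\section{Applications}
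\label{section:applications}

Throughout this section $(X,0)$ is a normal surface singularity whose link $L$ is a rational homology sphere.

\begin{corollary}
If $X$ is Gorenstein, then $L$ is unbounded if and only if $p_g(X)\ge2$.
\end{corollary}

\begin{proof}
A Gorenstein singularity is rational or minimally elliptic exactly when $p_g\le1$.
\end{proof}

For instance, the only bounded Brieskorn homology spheres $\Sigma(p,q,r)$ with $p,q,r\ge2$ are $\Sigma(2,3,5)$, $\Sigma(2,3,7)$ and $\Sigma(2,3,11)$. We now return to the question of Park--Park--Shin--Urz\'ua~\cite{PPSU}.

\begin{corollary}\label{corollary:correspondence}
\hfill
\begin{enumerate}
\item If every Stein filling of $L$ is homotopy equivalent to a Milnor fiber or to the minimal resolution of $X$, then $X$ is rational or minimally elliptic.
\item If the same holds for every minimal symplectic filling, then $X$ is rational. Among Gorenstein singularities, this happens exactly for the ADE singularities.
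\end{enumerate}
\end{corollary}

\begin{proof}
The versal deformation space of $X$ has finitely many components, so there are finitely many Milnor fibers. Thus (1) follows from Theorem~\ref{theorem:classification}.

For (2), it remains to exclude a minimally elliptic $X$. Its fundamental cycle either is reduced with a degenerate point, or deforms to such a curve by Proposition~\ref{proposition:reduced}. Hence a nearby surface contains a rational curve $C$ with one node. Then $L(C)$ is the link of a cusp singularity, and $L(C)\preceq L$. Kasuya--Oba~\cite[\S4]{KO} construct symplectic fillings of every cusp link with arbitrarily large $b_2^+$. Adding the cobordism and blowing down gives minimal fillings of $L$ with the same property. Finally, rational Gorenstein singularities are ADE, and for these the correspondence holds by Ohta--Ono~\cite{OO05}.
\end{proof}

\begin{remark}
Two questions are not settled here. First, the converse of Corollary~\ref{corollary:correspondence} fails for some rational singularities \cite{PS}, and we do not determine for which of them it holds. In general, a bounded contact manifold can still have infinitely many Stein fillings; see Baykur~\cite{Baykur}. Second, we do not classify the bounded links with positive first Betti number. Section~\ref{section:deformations} applies to them without change. However, Theorem~\ref{theorem:Lnd} uses the cusp, and we do not know whether it remains true for $n\ge2$ when the cusp is replaced by a node.
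\end{remark}

\end{document}
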